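\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\au}{\mathrm{Aut}_0}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Numerically trivial automorphisms of surfaces with $\MakeLowercase{q}=1$]{Surfaces of general type with $\MakeLowercase{q}=1$ and at least three automorphisms acting trivially in cohomology}
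\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complex minimal surfaces $S$ of general type with $q(S)=1$ whose group $\au(S)$ of automorphisms acting trivially on $H^*(S,\bq)$ has order at least $3$. There are sixteen explicit types. Fourteen are isogenous to a product; the other two have $\au(S)\cong\bz/3\bz$ and a non-isotrivial Albanese fibration of genus $4$. The sharp bound is $|\au(S)|\leq 8$, attained for every positive geometric genus, which corrects the bound $4$ in the literature. We also prove that surfaces of general type with $q=1$ are rigidified.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

For a smooth complex projective surface $S$, let $\au(S)$ be the group of \emph{numerically trivial} automorphisms, that is, the kernel of the action of $\aut(S)$ on $H^*(S,\bq)$. Suppose that $S$ is minimal of general type. By Cai, Liu and Zhang \cite{CLZ13}, this group is trivial if $q(S)\geq3$ and has order at most $2$ if $q(S)=2$. The surfaces with $q(S)=2$ and nontrivial $\au(S)$ are isogenous to a product \cite{Liu18} and are classified in \cite{CLZ13}.

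For $q(S)=1$, the main theorem of Cai and Liu \cite{CL18} states that $|\au(S)|\leq4$, with equality only for surfaces isogenous to a product. This is the statement recorded in the recent accounts \cite{CL24} and \cite{CF26}. The paper \cite{CL18} also contains examples with $|\au(S)|=3$, and it asks for a classification of the surfaces with $|\au(S)|=4$.

Here we solve this problem for all orders from $3$ upwards. It turns out that the bound $4$ has to be corrected.

\begin{thm}\label{main}
Let $S$ be a complex minimal surface of general type with $q(S)=1$.
\begin{enumerate}
\item[(i)] The group $\au(S)$ is trivial or isomorphic to $\bz/2\bz$, $\bz/3\bz$, $\bz/4\bz$, $(\bz/2\bz)^2$ or the dihedral group $D_8$ of order $8$. Each of the last four groups occurs for every value of $p_g(S)\geq1$.
\item[(ii)] We have $|\au(S)|\geq3$ if and only if $S$ is of one of the types $1$--$14$ of Theorem~\ref{thm: isog} or of the types $15$, $16$ of Definition~\ref{def: exc}. All these surfaces satisfy $K_S^2=8\chi(\mo_S)$. Those of types $1$--$14$ are isogenous to a product. Those of types $15$ and $16$ are not, and they have $\au(S)\cong\bz/3\bz$.
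\item[(iii)] If $|\au(S)|=2$ then $4\chi(\mo_S)\leq K_S^2\leq8\chi(\mo_S)$, and both bounds are attained.
\end{enumerate}
\end{thm}

The surfaces with $\au(S)\cong D_8$ include those of \cite[Example~4.6]{CL18}, where only a cyclic subgroup of order $4$ is found. Example~\ref{ex: D8} verifies this directly, without using the rest of the paper. The gap in \cite{CL18} lies in Case~3 of the proof of Theorem~3.6, where $D_8$ is discarded by an appeal to \cite[Claim~3.8]{Cai04}. The same surfaces contradict the bound $4$ stated in \cite{Cai04} for $\chi(\mo_S)>188$. The geometric half of the theorem of Cai and Liu remains true: $|\au(S)|\geq4$ forces $S$ to be isogenous to a product. Our proofs use only Lemmata~1.4 and 1.5 and Proposition~2.1 of \cite{CL18}, which are not affected.

We do not list the surfaces with $|\au(S)|=2$. They are characterized by Proposition~\ref{prop: crit}, but the genus of their Albanese fibration is unbounded and $K_S^2/\chi(\mo_S)$ takes infinitely many values (Example~\ref{ex: inv}).

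Catanese \cite{Cat13} asked whether varieties of general type are \emph{rigidified}, meaning that no nontrivial automorphism is isotopic to the identity. For surfaces with $q\geq2$ this holds by \cite{CLZ13} and \cite{Liu18}. Our method settles the remaining irregular case.

\begin{cor}\label{cor: rigid}
On a surface of general type with $q=1$, no nontrivial automorphism is homotopic to the identity.
\end{cor}

Theorem~\ref{main} is assembled at the end of Section~\ref{sec: ex} from Theorems~\ref{thm: four}, \ref{thm: three}, \ref{thm: isog} and \ref{thm: exc}. We first show that numerical triviality is a local condition along the Albanese fibration, and that it forces the Prym variety of the fibres to be constant. After an \'etale base change the surface therefore acquires new holomorphic $1$-forms, whose cup products are strongly restricted. In all cases but one they yield a second fibration, and then a product structure. The use of the Severi inequality follows \cite{CLZ13}, and the estimates of Lemma~\ref{lem: K2} follow \cite{CL18}.

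In the remaining case the fibres are cyclic triple covers of elliptic curves with three branch points. Pirola \cite{Pir92} discovered that such covers move with constant Prym variety; see also Grushevsky and M\"oller \cite{GM15}. We write down the differential equations of this motion and integrate them in Appendix~\ref{sec: app}. The solutions are parametrized by elliptic curves, and this produces types $15$ and $16$.

\medskip

\noindent{\bf Notation and Conventions.} The ground field is $\bc$, cohomology has complex coefficients unless stated otherwise, and $\zeta=e^{2\pi i/3}$. We write $e(\cdot)$ for the topological Euler characteristic, $X^\sigma$ for the fixed locus of $\sigma$, and $\equiv$ for numerical equivalence.

Fibrations have connected fibres, and covers of curves are connected. For a fibration $f\colon X\to B$, we let $F$ be a general fibre, $g$ its genus, and $\aut_B(X)$ the group of automorphisms $\sigma$ with $f\circ\sigma=f$. Forms on $B$ are identified with their pull-backs.

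If a finite group $\Gamma$ acts on a vector space $V$, then $V^-$ is the sum of the nontrivial isotypic components, so that $V=V^\Gamma\oplus V^-$.

A surface is \emph{isogenous to a product} (of unmixed type) if it equals $(C\times D)/G$, where $G$ acts faithfully on the curves $C$ and $D$ of genus at least $2$ and the diagonal action is free. References to \cite{CL18} use the numbering of its arXiv version.

\section{Basic properties of admissible groups}\label{sec: basic}

Let $f\colon X\to B$ be a fibration of genus $g\geq2$ from a smooth projective surface onto an elliptic curve, and let $\Gamma\subset\aut_B(X)$. The Albanese map of a surface $S$ of general type with $q(S)=1$ is such a fibration, and $\au(S)\subset\aut_B(S)$ by \cite[Lemma~1.5]{CL18}.

\begin{defn}
The group $\Gamma$ is \emph{admissible} if it preserves every irreducible component of every fibre, and the local monodromy around every singular fibre is trivial on $H^1(F)^-$. It is \emph{split} if, in addition, the whole monodromy group acts trivially on $H^1(F)^-$.
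\end{defn}

\begin{prop}\label{prop: crit}
If $q(X)=1$, then $\Gamma\subset\au(X)$ if and only if $\Gamma$ is admissible.
\end{prop}
\begin{proof}
Let $F_b$ be the fibre over $b$ and $T_b$ the local monodromy. Specialization identifies $H^1(F_b)$ with $H^1(F)^{T_b}$, by the local invariant cycle theorem for curves. Since $e(B)=0$, the Leray spectral sequence gives
\[
\sum_k(-1)^k\dim H^k(X)^-=\sum_{b\in B}\Big(\dim H^2(F_b)^-+\dim\big(H^1(F)/H^1(F)^{T_b}\big)^-\Big).
\]
The right hand side vanishes exactly when $\Gamma$ is admissible. As $H^1(X)=H^1(B)$, the left hand side is $\dim H^2(X)^-$.
\end{proof}

\begin{lem}\label{lem: split}
An admissible group becomes split after a finite \'etale base change of $B$. If $\Gamma$ is split, then restriction and cup product give isomorphisms of Hodge structures
\begin{equation}\label{eq: split}
H^1(X)^-\cong H^1(F)^-,\qquad H^{k-1}(B)\otimes H^1(X)^-\cong H^k(X)^-.
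\end{equation}
Consequently every $\sigma\in\Gamma$ has $e(X^\sigma)=e(X)$ and holomorphic Lefschetz number $\chi(\mo_X)$, and $\chi(\mo_{X/\Gamma})=\chi(\mo_X)$.
\end{lem}
\begin{proof}
The spaces $H^1(F)^-$ form a polarized integral variation of Hodge structure of weight one without local monodromy, so it extends over $B$. Its period map is a holomorphic map from $\bc$ to a bounded domain, hence is constant. The monodromy group thus preserves a lattice and a positive definite form, and is finite. This proves the first assertion.

If $\Gamma$ is split, then $(R^1f_*\bc)^-$ is a constant sheaf and $(R^kf_*\bc)^-=0$ for $k\neq1$. The Leray spectral sequence gives \eqref{eq: split}. So the non-invariant parts of $H^*(X)$ and of $H^*(X,\mo_X)$ cancel in the Lefschetz numbers.
\end{proof}

Given $\Gamma\subset\au(S)$, an \'etale base change $X$ of the Albanese fibration of $S$ on which $\Gamma$ is split will be called a \emph{split model}. Note that $K^2/\chi(\mo)$ is the same for $X$ and $S$, and that subgroups of split groups are split.

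\begin{proof}[Proof of Corollary~\ref{cor: rigid}]
Suppose that $\sigma\neq1$ is homotopic to the identity of $S$, and let $X\to B'$ be a split model for $\gen\sigma$. The homotopy lifts to a homotopy from the identity of $X$ to $\sigma\circ t$, for a deck transformation $t$. Since $e(X)>0$, the map $\sigma\circ t$ has a fixed point. It induces on $B'$ the translation $t$, so $t=1$. Then $\sigma$ acts trivially on $H^1(X)$, whereas $H^1(X)^-\cong H^1(F)^-\neq0$.
\end{proof}

Besides the Bogomolov--Miyaoka--Yau inequality $K^2\leq9\chi$, we use the following results.
\begin{enumerate}
\item[(I1)] \cite[Prop.~2.1]{CL18} Let $X$ be minimal of general type, and let $X/\Gamma$ be of general type with minimal model $T$. Then $K_X^2\geq|\Gamma|K_T^2$. If equality holds, then no nontrivial element of $\Gamma$ fixes a curve and $X/\Gamma$ has canonical singularities.
\item[(I2)] A relatively minimal fibration $T\to B$ of genus $\bar g\geq2$ over an elliptic curve has $K_T^2\geq(4-4/\bar g)\chi(\mo_T)$ \cite{X87}. If its general fibre is non-hyperelliptic of genus $3$, then $K_T^2\geq3\chi(\mo_T)$ \cite{Kon91}.
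\item[(I3)] \cite{Par05} A minimal surface of maximal Albanese dimension has $K^2\geq4\chi$.
\item[(I4)] A surface with a smooth fibration whose base and fibre have genus at least $2$ has $K^2<9\chi$. This is \cite[Thm.~0.1]{KL96} in the non-isotrivial case; otherwise $K^2=8\chi$.
\end{enumerate}

In the next two lemmata $X$ is minimal of general type and $\Gamma$ is split. We put $\chi=\chi(\mo_X)$ and $\bar g=g(F/\Gamma)$.

\begin{lem}[cf.~{\cite[Theorem~2.2 and Lemma~3.4]{CL18}}]\label{lem: K2}
We have $\bar g\geq1$.
\begin{enumerate}
\item[(i)] If $\bar g\geq2$, then $X/\Gamma$ is of general type and $K_X^2\geq|\Gamma|(4-4/\bar g)\chi$.
\item[(ii)] If $\bar g=1$ and $m$ is the largest order of a stabilizer on $F$, then $K_X^2\geq(2g-2)(1+1/m)\chi$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\chi(\mo_{X/\Gamma})=\chi>0$, the quotient is not ruled over $B$, and (i) follows from (I2) and (I1).

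In (ii), $(f_*\omega_X)^\Gamma$ is a line bundle of degree $\chi$. Hence $K_X\equiv\chi F+H+V$, where $V\geq0$ is vertical and $H=\sum n_jH_j$ is horizontal and cuts out the ramification divisor of $F\to F/\Gamma$. We have $n_j\leq m-1$, and $(K_X+H_j)H_j\geq0$ because $H_j$ dominates $B$. Therefore
\[
mK_XH_j=(m-1)K_XH_j+(\chi F+H+V)H_j\geq\chi FH_j+n_j(K_X+H_j)H_j\geq\chi FH_j.
\]
So $mK_XH\geq(2g-2)\chi$, and we conclude by $K_X^2\geq(2g-2)\chi+K_XH$.
\end{proof}

\begin{lem}\label{lem: wedge}
Let $\alpha,\beta\in H^0(\Omega^1_X)^-$. If $f$ is isotrivial, or if $\alpha\wedge\bar\beta$ is exact, then $\alpha\wedge\beta=0$.
\end{lem}
\begin{proof}
In the first case $X$ is dominated by a product $F\times D$, with $\Gamma$ acting on the first factor, and both forms come from $F$. In the second case $\int_X\alpha\wedge\beta\wedge\bar\alpha\wedge\bar\beta=0$.
\end{proof}

We recall the Castelnuovo--de Franchis theorem \cite[IV.5]{BHPV04}: $k\geq2$ independent holomorphic $1$-forms with vanishing wedge products are pulled back by a fibration $\psi\colon X\to C$ with $g(C)\geq k$. Any one of the forms determines $\psi$. So if they are eigenforms of an automorphism, this automorphism descends to $C$.

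\begin{lem}\label{lem: etale}
Let $S$ be minimal of general type with $q(S)=1$, and let $X$ be an \'etale base change of its Albanese fibration. Suppose that there is a fibration $\psi\colon X\to C$ with $g(C)\geq2$ whose restriction to $F$ is unramified. Then $S$ is isogenous to a product.
\end{lem}
\begin{proof}
Over a dense open subset of the base, $X$ is a family of \'etale covers of $C$. It is therefore a holomorphic fibre bundle there, and its monodromy consists of deck transformations of $F\to C$. Thus $S\to B$ is isotrivial, and $S$ is birational to $(F\times D)/G$, where $G\subset\aut(F)$ is its monodromy group and $D\to B$ is the associated $G$-cover. The stabilizers of points of $D$ are generated by local monodromies. These are the same for $S$ and $X$, so the stabilizers act freely on $F$. Hence $(F\times D)/G$ is a free quotient. It contains no rational curve, so it equals $S$.
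\end{proof}

\section{Surfaces with a subgroup of order two or four}

From now on $S$ is a minimal surface of general type with $q(S)=1$.

\begin{prop}\label{prop: inv}
If $\au(S)$ contains an involution $\sigma$, then $4\chi(\mo_S)\leq K_S^2\leq8\chi(\mo_S)$.
\end{prop}
\begin{proof}
Let $X$ be a split model for $\gen\sigma$ and $0\neq\alpha\in H^0(\Omega_X^1)^-$. Since $\alpha|_F\neq0$, the surface $X$ has maximal Albanese dimension, and (I3) gives the lower bound.

By \cite[Lemma~1.4]{CL18}, $K_S^2=8\chi(\mo_S)+Z^2$, where $Z$ is the union of the curves fixed by $\sigma$. The form $\alpha$ restricts to zero on the preimage $Z'\subset X$ of $Z$. So $Z'$ is orthogonal to the nonzero real $(1,1)$-class $[i\alpha\wedge\bar\alpha]$, whose square is zero. The Hodge index theorem gives $Z'^2\leq0$, hence $Z^2\leq0$.
\end{proof}

\begin{thm}\label{thm: four}
If $\au(S)$ has a subgroup $\Gamma$ of order $4$, then $S$ is isogenous to a product.
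\end{thm}
\begin{proof}
Let $X$ be a split model. We have $K_X^2\leq8\chi$ by Proposition~\ref{prop: inv}.

{\bf Case 1.} $\bar g\geq2$. By Lemma~\ref{lem: K2}, $\bar g=2$, $K_X^2=8\chi$, and equality holds in (I1). So $F\to F/\Gamma$ is \'etale and $g=5$. If $\Gamma$ were cyclic, a generator would have $e(X)=4\chi$ fixed points, each with eigenvalues $\pm i$, and the holomorphic Lefschetz formula would give $\chi=4\chi/2$. Hence $\Gamma\cong(\bz/2\bz)^2$.

We claim that $f$ is isotrivial. Each of the three intermediate double covers of $F/\Gamma$ corresponds to a pair among the six branch points of the hyperelliptic map of $F/\Gamma$. Its Prym variety is the elliptic curve branched at the other four points \cite[\S7]{Mum74}. By Lemma~\ref{lem: split}, the cross-ratios of these three quadruples are locally constant on $B$.

The three pairs either lie in a common triple or are disjoint. In the first case, fixing the three points outside the triple makes all six points constant. In the second case, write the pairs as the zeros of
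\[
x_0x_1,\qquad x_0^2+\lambda x_0x_1+x_1^2,\qquad ux_0^2+\nu x_0x_1+u^{-1}x_1^2.
\]
Then $\lambda^2$, $\nu^2$ and $(\lambda\nu-2u-2u^{-1})^2/(\lambda^2-4)(\nu^2-4)$ are constant, hence so is $u$. This proves the claim.

By Lemma~\ref{lem: wedge} there is a fibration $X\to C$ with $g(C)\geq3$. As $g=5$, the map $F\to C$ is unramified, and Lemma~\ref{lem: etale} applies.

{\bf Case 2.} $\bar g=1$. Lemma~\ref{lem: K2} gives $g\leq4$. An abelian cover cannot have exactly one branch point, so the branching indices of $F\to F/\Gamma$ are $(2,2,2)$, $(4,4)$ or $(2,2)$.

For $(2,2,2)$, Lemma~\ref{lem: K2} gives $K_X^2\geq9\chi$, a contradiction. For $(4,4)$, the involution $\sigma\in\Gamma$ fixes a curve, and $F/\sigma$ has genus $2>\bar g$. By \eqref{eq: split}, $X/\sigma$ has maximal Albanese dimension. Then (I1) and (I3) give $K_X^2>8\chi$, again a contradiction.

For $(2,2)$ we have $g=3$, the two stabilizers are the same group $\gen\sigma$, and $F/\sigma$ is elliptic. So the character $\varepsilon$ with kernel $\gen\sigma$ does not occur in $H^1(F)$, nor in $H^2(X)$ by \eqref{eq: split}. By the Chevalley--Weil formula, each of the other two nontrivial characters occurs once in $H^0(\Omega_F^1)$. Let $\alpha,\beta$ be the corresponding forms on $X$. Then $\alpha\wedge\bar\beta$ has character $\varepsilon$, so it is exact. Lemma~\ref{lem: wedge} gives a fibration $X\to C$ with $g(C)\geq2$. As $g=3$, the map $F\to C$ is unramified, and Lemma~\ref{lem: etale} applies.
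\end{proof}

\section{Surfaces with an automorphism of odd prime order}

\begin{thm}\label{thm: three}
Let $\sigma\in\au(S)$ have odd prime order $p$, and let $X$ be a split model for $\gen\sigma$. Then $p=3$, and one of the following holds.
\begin{enumerate}
\item[(i)] $S$ is isogenous to a product.
\item[(ii)] $g=4$, $\bar g=1$, and $H^0(\Omega^1_X)^-$ is the sum of two eigenspaces $\gen{\alpha_1,\alpha_2}$ and $\gen\beta$, with $\alpha_1\wedge\alpha_2\neq0$.
\end{enumerate}
\end{thm}

The proof rests on two lemmata. The first will produce a second fibration, and the second determines its structure.

\begin{lem}\label{lem: lin}
Let $\theta$ be an alternating trilinear form on $U_1\oplus U_2$, where $\dim U_1=a$, $\dim U_2=b$ and $1\leq a\leq b$. If $a\geq2$ or $a=b$, then there are nonzero $x\in U_1$ and $y\in U_2$ with $\theta(x,y,\cdot)=0$.
\end{lem}
\begin{proof}
The map $(x,y)\mapsto\theta(x,y,\cdot)\in(U_1/x)^*\oplus(U_2/y)^*$ is a section of the bundle
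\[
\Omega^1_{\bp^{a-1}}\otimes\mo(2,1)\ \oplus\ \Omega^1_{\bp^{b-1}}\otimes\mo(1,2)
\]
on $\bp^{a-1}\times\bp^{b-1}$, whose rank equals the dimension. Its top Chern number is $\sum_{j=0}^{a-1}c_j^{(a)}c_{j+b-a}^{(b)}$, where
\[
\sum_jc_j^{(n)}\xi^j=c\big(\Omega^1_{\bp^{n-1}}(2)\big)=\frac{(1+\xi)^n}{1+2\xi}=\sum_{k\geq0}\xi^{2k}(1+\xi)^{n-2-2k}\pmod{\xi^n}.
\]
All $c_j^{(n)}$ are non-negative, and $c_j^{(n)}>0$ if $j=0$ or $j\leq n-2$. So the term with $j=0$ is positive, and the section has a zero.
\end{proof}

\begin{lem}\label{lem: pencil}
Let $\sigma$ have order $3$, and let $\psi\colon X\to C$ be a fibration with $g(C)\geq2$ such that $\sigma$ descends to a nontrivial automorphism of $C$. Then $\psi|_F$ is unramified.
\end{lem}
\begin{proof}
{\bf Step 1.} \emph{The fibres of $\psi$.} Let $\gamma\geq2$ be the genus of $\psi$, and put $\epsilon(\Phi)=e(\Phi)+2\gamma-2$ for a fibre $\Phi$. This number is non-negative, and it vanishes only for smooth fibres. Let $\Phi_1,\dots,\Phi_s$ be the fibres over the fixed points $c_1,\dots,c_s$ of $\sigma$ on $C$. If $\Phi_j$ has $\nu_j$ components, then
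\[
\epsilon(\Phi_j)=\nu_j-1+2\gamma-b_1(\Phi_j)\geq\nu_j-1.
\]
Some component of $\Phi_j/\sigma$ dominates $B$, so $b_1(\Phi_j/\sigma)\geq2$ and $e(\Phi_j/\sigma)\leq\nu_j-1\leq\epsilon(\Phi_j)$. From $2e(\Phi_j^\sigma)=3e(\Phi_j/\sigma)-e(\Phi_j)$ we get $e(\Phi_j^\sigma)\leq\gamma-1+\epsilon(\Phi_j)$. By Lemma~\ref{lem: split},
\[
4(g(C)-1)(\gamma-1)+\sum_\Phi\epsilon(\Phi)=e(X)=e(X^\sigma)\leq s(\gamma-1)+\sum_j\epsilon(\Phi_j).
\]
The Riemann--Hurwitz formula gives $s\leq g(C)+2$. It follows that $g(C)=2$, $s=4$, $C/\sigma\cong\bp^1$, and all the inequalities above are equalities.

Thus all fibres other than the $\Phi_j$ are smooth, $\sigma$ preserves every component of $\Phi_j$, and exactly one component $\Phi_j^0$ dominates $B$. Moreover, equality holds in $b_1(\Phi_j)\leq2p_a(\Phi_{j,\mathrm{red}})\leq2\gamma$. Hence $\Phi_j$ is a reduced nodal curve whose dual graph is a tree.

{\bf Step 2.} \emph{The automorphism $\sigma$ acts freely on $F$.} Let $d=\deg\psi|_F=\Phi_j^0F$, and let $Y\to C\times B$ be the finite part, of degree $d$, of the Stein factorization of $(\psi,f)$.

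Suppose that $\sigma$ fixes $\Phi_j^0$ pointwise. Then $\Phi_j^0$ is elliptic, because $b_1(\Phi_j/\sigma)=2$, so it is \'etale of degree $d$ over $B$. Each connected component of $\Phi_j-\Phi_j^0$ meets $\Phi_j^0$ exactly once. So every point of $\{c_j\}\times B$ has $d$ preimages in $Y$. Then $Y$ is \'etale over $\{c\}\times B$ for general $c$, and $\gamma=1$, which is absurd.

Hence $\sigma$ permutes the $d$ points of $F\cap\Phi_j$ freely, for each $j$. So $\sigma$ has no fixed point on $F$, $g=3\bar g-2$, and $3$ divides $d$.

{\bf Step 3.} \emph{Conclusion.} We have $d\leq g-1=3(\bar g-1)$, with equality if and only if $\psi|_F$ is unramified. If $\bar g=2$ then $d=3$ and we are done. A hyperelliptic curve of genus $3$ has no map of degree $3$ to $\bp^1=C/\sigma$. So if $F/\sigma$ is such a curve, then $d=6$ and we are done again.

In the remaining cases (I1) and (I2) give $9\chi\geq K_X^2\geq3K_T^2\geq9\chi$. By the equality case of (I1), $\sigma$ has eigenvalues $\zeta,\zeta^{-1}$ at each fixed point. Let $w$ be a local eigen-coordinate at $c_j$. A node of $\Phi_j$ would be a fixed point with two invariant branches, so the quadratic part of $\psi^*w$ there would be invariant. This is impossible, as $w$ is not invariant. Hence $\psi$ is smooth, and $K_X^2=9\chi$ contradicts (I4).
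\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: three}]
If $\bar g=1$ then $\sigma$ has at least two fixed points on $F$, so $2g-2\geq2(p-1)$. For $p\geq5$, Lemma~\ref{lem: K2} would therefore give $K_X^2\geq2p\chi$ or $K_X^2\geq2(p-1)(1+1/p)\chi$. Both exceed $9\chi$, so $p=3$.

Let $W$ and $W'$ be the eigenspaces of $H^0(\Omega^1_X)$ for $\zeta$ and $\zeta^2$. Suppose that $\sigma$ has $r_1$ fixed points on $F$ with one rotation number and $r_2$ with the other. By the Chevalley--Weil formula the two dimensions are
\[
\bar g-1+\tfrac13(r_1+2r_2)\quad\text{and}\quad\bar g-1+\tfrac13(2r_1+r_2).
\]
Both are positive. They are equal or both at least $2$, unless $\bar g=1$ and $\{r_1,r_2\}=\{0,3\}$. In this exceptional case $g=4$ and the dimensions are $2$ and $1$. Then either (ii) holds, or $\alpha_1\wedge\alpha_2=0$ and we obtain a fibration as in Lemma~\ref{lem: pencil}.

In all other cases, let $dt$ generate $H^0(\Omega_B^1)$, and apply Lemma~\ref{lem: lin} to
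\[
\theta(u_1,u_2,u_3)=\int_X(dt+d\bar t)\wedge u_1\wedge u_2\wedge u_3
\]
on the $\zeta$-eigenspace $W\oplus\overline{W'}$ of $H^1(X)$. We obtain nonzero $\alpha\in W$ and $\beta\in W'$ with $\theta(\alpha,\bar\beta,\cdot)=0$. Comparing types, $[\alpha\wedge\bar\beta]$ is orthogonal to $(d\bar t\wedge W)\oplus(dt\wedge\overline{W'})$. By \eqref{eq: split} this is the whole $\zeta$-eigenspace of $H^{1,1}(X)$. The class $[\alpha\wedge\bar\beta]$ lies in the dual $\zeta^2$-eigenspace, so it is zero. By Lemma~\ref{lem: wedge} we again obtain a fibration as in Lemma~\ref{lem: pencil}.

Whenever such a fibration exists, Lemmata~\ref{lem: pencil} and \ref{lem: etale} give (i).
\end{proof}

\section{Surfaces isogenous to a product}

Table~\ref{tab} lists smooth curves $C$ together with groups $G\subset\aut(C)$. The parameters are arbitrary, subject to smoothness and to $\lambda+\mu\neq0$ in type $4$. The notation is as follows.
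\begin{itemize}
\item In genus $3$, the images of $(x,y)$ under $h$, $\tau$, $\rho$, $\rho'$, $\iota$ are $(-x,-y)$, $(x,-y)$, $(ix,-y)$, $(e^{\pi i/4}x,y)$, $(1/x,-y/x^4)$ respectively.
\item In genus $4$, $C\subset\bp^1\times\bp^1$, and the images of $(x,y)$ under $h$, $\sigma$, $\iota$ are $(\zeta x,\zeta^2y)$, $(\zeta x,\zeta y)$, $(y,x)$ respectively.
\item In genus $5$, $C\subset\bp^4$ is given by $z_j^2=q_j(x_0,x_1)$, $j=1,2,3$, and the table lists the quadratic forms $q_j$. Here $e_j$ changes the sign of $z_j$, $A=\gen{e_1,e_2,e_3}$, $h=e_1e_2e_3$ and $A^+=\gen{e_1e_2,e_1e_3}$. Further, $\iota$ changes the sign of $x_1$, and $\rho$ sends $(x_1,z_3)$ to $(-x_1,iz_3)$ and fixes the other coordinates.
\end{itemize}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
type&$g$&$C$&$G$&$\au(S)$\\ \hline
1&3&$y^2=x^8+\lambda x^4+1$&$\gen{h,\tau}$&$\gen{\rho,\iota}\cong D_8$\\
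2&3&$y^2=x^8+\lambda x^4+1$&$\gen{\rho,\tau}$&$\gen\rho\cong\bz/4\bz$\\
3&3&$y^2=x^8+1$&$\gen{\rho',\tau}$&$\gen\rho\cong\bz/4\bz$\\
4, 5&3&$y^2=(x^4+\lambda x^2+1)(x^4+\mu x^2+1)$&$\gen{h,\tau}$, $\gen{h,\tau,\iota}$&$\gen{h\tau,\iota}\cong(\bz/2\bz)^2$\\ \hline
6, 7, 8&4&$x^3y^3+1=\lambda(x^3+y^3)$&$\gen{h,\iota}$, $\gen{h,\sigma}$, $\gen{h,\sigma,\iota}$&$\gen\sigma\cong\bz/3\bz$\\ \hline
9&5&any $q_1,q_2,q_3$&$A$&$A^+\cong(\bz/2\bz)^2$\\
10, 11&5&$q_j=x_0^2-\lambda_jx_1^2$&$\gen{h,\iota}$, $\gen{h,\iota,e_1}$&$A^+$\\
12, 13&5&$x_0^2-x_1^2,\ x_0^2-\lambda x_1^2,\ x_0x_1$&$\gen{h,\rho}$, $\gen{A,\rho}$&$A^+$\\
14&5&$x_0^2-x_1^2,\ x_0^2+x_1^2,\ x_0x_1$&the centralizer of $A$&$A^+$\\ \hline
\end{tabular}
\medskip
\caption{}\label{tab}
\end{table}

\begin{thm}\label{thm: isog}
Let $S=(C\times D)/G$ be isogenous to a product, with $C/G\cong\bp^1$ and $B=D/G$ elliptic. Then $|\au(S)|\geq3$ if and only if, in suitable coordinates, $(C,G)$ appears in Table~\ref{tab} and every nontrivial stabilizer of a point of $D$ equals $\gen h$. In that case $\au(S)$ is the group in the last column, acting through the factor $C$.
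\end{thm}
\begin{proof}
Pulling back to $C\times D\to D$ identifies $\aut_B(S)$ with the centralizer of $G$ in $\aut(C)$. Let $N$ be the subgroup of $G$ generated by the stabilizers of points of $D$. It is normal and nontrivial. Since $D/N\to B$ is \'etale, $G/N$ is abelian with at most two generators. The fibres of $S\to B$ are irreducible. So, by Proposition~\ref{prop: crit}, a group $\Gamma$ centralizing $G$ lies in $\au(S)$ if and only if
\begin{equation}\label{eq: sum}
H^1(C)=H^1(C)^\Gamma+H^1(C)^N.
\end{equation}

Assume that $\Gamma=\au(S)$ has order $a\geq3$. Put $b=|N|$ and $\bar g=g(C/\Gamma)$; then $\bar g\geq1$ by \eqref{eq: sum}. For $\sigma\in\Gamma$ and $n\in N$ we have $(1-\sigma^*)(1-n^*)=0$ on $H^1(C)$. Hence $\Gamma\cap N=1$. Taking traces gives
\begin{equation}\label{eq: fix}
\#C^{\sigma n}=2g-2+\#C^\sigma+\#C^n\qquad(\sigma\neq1,\ n\neq1).
\end{equation}
The stabilizers of points of $D$ act freely on $C$. So $g\geq3$, and $N$ acts freely if $b$ is prime. If $N=\gen h$ has order $2$, then $\Gamma$ is a $2$-group: for $\sigma\neq1$ of odd order, $h$ would be a power of $\sigma h$, which has fixed points by \eqref{eq: fix}.

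Combining $g\leq\bar g+g(C/N)$ with the Riemann--Hurwitz formula for $N$ and for $\Gamma$, we get
\[
a(\bar g-1)\leq g-1\leq\frac{b}{b-1}\,\bar g.
\]
This leaves three cases. In each of them $N=\gen h$ has prime order.

{\bf Case 1.} $\bar g=1$, $b=2$, $g=3$. By the Riemann--Hurwitz formula, either $a=4$ and $C\to C/\Gamma$ has two branch points of index $2$, or $a=8$, there is one branch point, and $\Gamma$ is non-abelian. Looking at a subgroup of order $4$, we see that exactly one nontrivial $\sigma_1\in\Gamma$ has fixed points, and that it has four. By \eqref{eq: fix}, $\tau=\sigma_1h$ has eight fixed points, so it is the hyperelliptic involution.

As $\tau\notin\Gamma$, the group $\Gamma$ acts faithfully on $C/\tau\cong\bp^1$. It acts freely on the eight branch points, since stabilizers on $C$ are cyclic. Choose the coordinate $x$ so that $\sigma_1$ acts by $x\mapsto-x$ and $\Gamma$ acts as $\{i^kx^{\pm1}\}$, $\{i^kx\}$ or $\{\pm x^{\pm1}\}$. After rescaling $x$ in the second case, $C$ has the equation in the table, and $h=(-x,-y)$.

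The image of $G$ in $\mathrm{PGL}_2$ centralizes that of $\Gamma$ and preserves the branch points. Also $G\neq N$, because $C/G\cong\bp^1$.
\begin{itemize}
\item If $\Gamma\cong D_8$, then $G\subset\gen{h,\tau}$. This is type $1$.
\item If $\Gamma\cong\bz/4\bz$, then $G\subset\gen{\rho,\tau}$, or $\lambda=0$ and $G\subset\gen{\rho',\tau}$. Both groups are cyclic modulo $N$, so $(C,G)$ is of type $1$, $2$ or $3$.
\item If $\Gamma\cong(\bz/2\bz)^2$, then $G\subset\Gamma\times N$. On the space of $N$-invariant forms $\gen{dx/y,x^2dx/y}$, the element $\sigma_1$ acts as $-1$, while the other two involutions of $\Gamma$ have eigenvalues $1,-1$. So $\sigma_1\in G$, and $(C,G)$ is of type $1$, $4$ or $5$.
\end{itemize}

{\bf Case 2.} $\bar g=2$, $a=b=3$, $g=4$. Here $\Gamma=\gen\sigma$ and $N$ act freely. By \eqref{eq: fix}, $\sigma h^{-1}$ and $\sigma h$ have six fixed points each, so the quotients by them are rational. Choose coordinates $x$ and $y$ on these quotients which $\sigma$ multiplies by $\zeta$. Then $x^3$ and $y^3$ are two coordinates on $C/\gen{\sigma,h}$, whose zeros and poles are the four branch points. Rescaling gives the equation in the table.

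The four local monodromies are distinct. So an automorphism commuting with $\sigma$ and $h$ fixes the four branch points and lies in $\gen{\sigma,h}$. As $\iota$ commutes with $\sigma$ and inverts $h$, we get $G\subset\gen{h,\sigma,\iota}$. This group is cyclic of order $6$ modulo $N$, which gives types $6$--$8$.

{\bf Case 3.} $\bar g=2$, $a=4$, $b=2$, $g=5$. Here $\Gamma$ acts freely. For $1\neq\sigma\in\Gamma$, the element $\sigma h$ has eight fixed points, so $\sigma^2=(\sigma h)^2=1$. Let $e_1,e_2,e_3$ be the three elements $\sigma h$. Then $C\to C/A\cong\bp^1$ has two branch points for each $e_j$, which gives the equations $z_j^2=q_j$, and $\Gamma=A^+$.

The group $G$ centralizes $A$. Hence $G/N$ acts diagonally on the basis
\[
\omega_j=\frac{z_j(x_0dx_1-x_1dx_0)}{z_1z_2z_3},\qquad j=1,2,3,
\]
of $H^0(\Omega^1_{C/N})$. It acts faithfully and without invariants. The group $A/N$ acts by the even sign changes. The image $\bar G$ of $G$ in $\mathrm{PGL}_2$ preserves each pair $\{q_j=0\}$, so it has exponent at most $2$ and order $1$, $2$ or $4$. Up to renumbering there are four possibilities.
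\begin{itemize}
\item $\bar G=1$. Then $G=A$, which is type $9$.
\item $\bar G$ has order $2$ and interchanges the points of all three pairs. Then we may take $q_j=x_0^2-\lambda_jx_1^2$, and $\iota$ acts as $-1$. So $G/N$ is a proper subgroup of $\{\pm1\}^3$ without invariants and different from $A/N$. It contains $-1$, which gives types $10$ and $11$.
\item $\bar G$ has order $2$ and fixes the third pair pointwise. Then $C$ is as in type $12$, and $\rho$ acts as $(i,i,-1)$. The subgroups of $\gen{A,\rho}/N$ not contained in $A/N$ are the whole group and those generated by $(i,i,-1)$ and by $(i,-i,1)$. The last one has an invariant, so we get types $12$ and $13$.
\item $|\bar G|=4$. Then the three pairs are the fixed pairs of its involutions, and $C$ is as in type $14$. Modulo $N$, the centralizer of $A$ is the group $(\bz/4\bz)^2$ generated by $(i,i,-1)$ and $(i,-1,i)$. Its Frattini subgroup is $A/N$, so $G$ is the whole centralizer, of order $32$.
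\end{itemize}

Conversely, consider a row of the table, and let $\Gamma$ be the group in the last column. Then $h$ acts freely and $C/G\cong\bp^1$; for type $6$, note that $\iota$ has six fixed points and induces the hyperelliptic involution of $C/N$. The group $\Gamma$ centralizes $G$. Condition \eqref{eq: sum} holds because $C/(\Gamma\times N)\cong\bp^1$ and $g=g(C/\Gamma)+g(C/N)$, the sums being $1+2$, $2+2$ and $2+3$. So $\Gamma\subset\au(S)$.

By the analysis above, the inclusion can be strict only if $g=3$, $\au(S)\cong D_8$ and $|G|=4$. This leaves type $4$. There $x\mapsto ix$ would have to preserve the branch points, which means $\lambda+\mu=0$. Hence $\au(S)=\Gamma$ in every row.
\end{proof}

\section{Surfaces not isogenous to a product}

For $\ba=(a,b,c)\in\bc^3$ consider the following polynomials in $\mu$. Each is regarded as a binary form of the degree given by its index, and $\delta$ as a form of degree $4$.
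\begin{equation}\label{eq: poly}
\begin{gathered}
\delta=\mu^3-1,\qquad P_4=-3\mu(\mu^3+8),\qquad Q_6=2(\mu^6-20\mu^3-8),\\
m_3=a(\mu^3+2)+3b\mu,\qquad n_5=a(10\mu^2-\mu^5)+b(5\mu^3+4),\\
R_4=\tfrac13a^2(\mu^4-4\mu)-2ab\mu^2-b^2+c\,\delta.
\end{gathered}
\end{equation}
We have $4P_4^3+27Q_6^2=-6912\,\delta^3$, and $y^2=x^3+P_4x+Q_6$ is the Hesse pencil, with four fibres of type $I_3$. Its $j$-map is a Galois cover of degree $12$, whose group permutes the four roots of $\delta$ as the alternating group.

The quadratic invariant of the quartic $R_4$ vanishes, and its cubic invariant is
\[
J=27c^3+27b^2c^2+72a^3bc+64a^3b^3-16a^6.
\]
Assume $J\neq0$. Then $R_4$ has four distinct roots, so $B_\ba\colon s^2=R_4(\mu)$ is an elliptic curve. By Lemma~\ref{lem: sol}, the line $sy=m_3x+n_5$ meets the cubic in three distinct points for general $\mu$. Hence
\begin{equation}\label{eq: Xa}
y^2=x^3+P_4x+Q_6,\qquad z^3=\delta\,(sy-m_3x-n_5)
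\end{equation}
is a curve of genus $4$ over $\bc(B_\ba)$. Let $X_\ba\to B_\ba$ be its relatively minimal model, and let $\sigma$ be the automorphism $z\mapsto\zeta z$. Finally, let $B_0$ be the elliptic curve $4P^3+27Q^2=-6912$ in the $(P,Q)$-plane.

\begin{defn}\label{def: exc}
Let $B$ be an elliptic curve, and let $\varphi\in\bc(B)^*$ be a function that is not a cube.

A surface of \emph{type $15$} is the relatively minimal model of the curve
\[
y^2=x^3+P_4x+Q_6,\qquad z^3=\varphi\,\delta\,(sy-m_3x-n_5)
\]
over $\bc(B)$. Here $(a,b)\neq(0,0)$, $J\neq0$, an \'etale map $B\to B_\ba$ is given, and $\mathrm{div}(\varphi)$ is divisible by $3$.

A surface of \emph{type $16$} is the relatively minimal model of the curve
\[
w^6=\varphi\,(x^3+Px+Q)
\]
over $\bc(B)$. Here an \'etale map $(P,Q)\colon B\to B_0$ is given, $\Sigma$ is the preimage of the point at infinity, and $\mathrm{div}(\varphi)-3\Sigma$ is divisible by $6$.
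\end{defn}

\begin{thm}\label{thm: exc}
Every surface in case {\rm(ii)} of Theorem~\ref{thm: three} is of type $15$ or $16$. Conversely, a surface $S$ of type $15$ or $16$ is minimal of general type, with
\[
q(S)=1,\qquad K_S^2=8\chi(\mo_S),\qquad\au(S)\cong\bz/3\bz.
\]
It has $\chi(\mo_S)=2\deg(B\to B_\ba)$ in type $15$ and $\chi(\mo_S)=\frac12\deg(B\to B_0)$ in type $16$. It contains an elliptic curve, so its universal cover is not the bidisk and it is not isogenous to a product.
\end{thm}

We first study the untwisted surfaces $X_\ba$.

\begin{prop}\label{prop: Xa}
The group $\gen\sigma$ is split on $X_\ba$. We have $K_{X_\ba}^2=16$ and $\chi(\mo_{X_\ba})=2$, and the horizontal curves fixed by $\sigma$ are \'etale over $B_\ba$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem: sol} the monodromy on $H^1(F)^-$ is trivial. The local monodromies on $H^1(F)^\sigma$ are unipotent, as they come from the Hesse pencil. So the fibration is semistable \cite[Thm.~2.4]{DM69}. Let $Y\to B_\ba$ be the stable model and $\pi\colon Y\to T=Y/\sigma$ the quotient map. Then $T$ is a family of nodal curves of arithmetic genus $1$. The non-invariant part of the Hodge bundle is trivial, so $\chi(\mo_Y)=\chi(\mo_T)=\frac1{12}\deg j=2$. Call this number $\chi$.

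The automorphism $\sigma$ fixes no component of a fibre of $Y$ pointwise, since the fibres are reduced. Its fixed locus consists of nodes of fibres and of a curve \'etale of degree $3$ over $B_\ba$. Let $H\subset T$ be the image of this curve. Then $H^2=-K_TH$ and $K_Y=\pi^*(K_T+\frac23H)$. Hence $K_T+H$ is relatively ample, and
\[
K_Y^2=3K_T^2+\tfrac83K_TH.
\]

Count a node $uv=t^l$ with weight $l$. Let $\delta_1$ and $\delta_2$ be the numbers of nodes of $T$ over which $\pi$ is unramified and ramified respectively. A fixed node of weight $l$ maps to a node of weight $3l$. Noether's formula for $T$ and for $Y$ reads
\[
12\chi=K_T^2+\delta_1+\delta_2,\qquad12\chi=3K_T^2+\tfrac83K_TH+3\delta_1+\tfrac13\delta_2.
\]
Eliminating $\delta_2$ gives $3\chi=K_T(K_T+H)+\delta_1$. On the other hand $K_T\equiv\chi\bar F+Z$, where $\bar F$ is a fibre and $Z\geq0$ is vertical. So $K_T(K_T+H)=3\chi+Z(K_T+H)$.

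We conclude that $Z=0$ and $\delta_1=0$. The first equality gives $K_Y^2=8\chi$. The second says that $\sigma$ fixes every node. Having order $3$, it preserves the two branches at each node, and hence every component of every fibre of $Y$ and of $X_\ba$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: exc}]
{\bf Step 1.} \emph{Twists.} Let $S\to B$ be given by the equations of Definition~\ref{def: exc}, with an arbitrary $\varphi\in\bc(B)^*$. Let $\sigma$ multiply $z$, respectively $w$, by $\zeta$. We claim that $\gen\sigma$ is admissible and $q(S)=1$ if and only if $\varphi$ satisfies the conditions of the definition. Recall that $q(S)=1$ means that the monodromy has no invariants in $H^1(F)$. There are none in $H^1(F)^\sigma$, since $j$ is not constant.

For the first equation, $S$ is the twist by $\varphi$ of the pull-back of $X_\ba$. So the monodromy on $H^1(F)^-$ is given by the Kummer character of $\varphi$, with values in $\gen\sigma$. This character is unramified if and only if $3$ divides $\mathrm{div}(\varphi)$, and nontrivial if and only if $\varphi$ is not a cube.

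For the second equation take $\ba=(0,0,1)$, so that $s^2=\delta$. Putting $w=z/s$ and replacing $x$ by $sx$ turns \eqref{eq: Xa} into
\[
w^6=s^3(x^3+Px+Q),\qquad(P,Q)=(P_4/s^2,Q_6/s^3).
\]
The map $(P,Q)\colon B_\ba\to B_0$ is \'etale. Its fibre over infinity consists of the four ramification points of $\mu$, which are the points where $s$ has odd order. So it is the quotient by the translations of order $2$.

Let $\tilde B$ be a component of $B\times_{B_0}B_\ba$; its degree over $B$ divides $4$. Over $\tilde B$, the surface $S$ is the sextic twist by $\varphi/s^3$ of the pull-back of $X_\ba$. The sixth roots of unity act faithfully on $H^0(\Omega^1_F)^-=\gen{dx/w^4,dx/w^5,x\,dx/w^5}$. So the local monodromies on $H^1(F)^-$ are trivial if and only if $6$ divides $\mathrm{div}(\varphi)-3\Sigma$. If $\varphi$ is not a cube, it is not a cube on $\tilde B$. Then the monodromy group on $H^1(F)^-$ contains $\sigma$ and has no invariants. If $\varphi=\varphi_1^3$, then $\varphi_1^2dx/w^4$ has constant periods by Lemma~\ref{lem: sol}, and $q(S)>1$.

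In both cases, if the twist is unramified then $S$ and $X_\ba$ have a common \'etale base change, compatible with $\sigma$. Proposition~\ref{prop: Xa} now proves the claim. It also gives $K_S^2=8\chi(\mo_S)$, the value $\chi(\mo_S)=\frac1{12}\deg j$, and an elliptic curve on $S$.

{\bf Step 2.} \emph{The group.} Let $S$ be of type $15$ or $16$ and $\Gamma=\au(S)$. Then $\sigma\in\Gamma$ by Proposition~\ref{prop: crit}. By Lemma~\ref{lem: K2} the curve $F/\Gamma$ is elliptic, so $F/\sigma\to F/\Gamma$ is \'etale. Hence $\Gamma$ permutes the three fixed points of $\sigma$, each with stabilizer $\gen\sigma$. If $\Gamma\neq\gen\sigma$, then $|\Gamma|=9$ and $F\to F/\Gamma$ is an abelian cover with one branch point, which is impossible.

{\bf Step 3.} \emph{The local form of the fibration.} Now let $S\to B$ be as in Theorem~\ref{thm: three}(ii). It is not isotrivial, by Lemma~\ref{lem: wedge}. By \eqref{eq: split},
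\begin{equation}\label{eq: lag}
\alpha_1\wedge\alpha_2=\omega\wedge\beta,
\end{equation}
where $\omega$ is the pull-back of a nonzero holomorphic $1$-form on $B$.

Let $\Delta\subset B$ be a small disk around a general point; over $\Delta$ we identify $S$ with a sheet of its split model. The cover $F\to E=F/\sigma$ is defined by a line bundle $L$ with $L^3\cong\mo(p_1+p_2+p_3)$. Write $L=\mo(o)$ and take $o$ as the origin of $E$. Then the family over $\Delta$ has the form \eqref{eq: fam}. We scale $x$ and $y$ so that $4P^3+27Q^2=-6912$, and $z$ so that $\beta$ restricts to $dx/(yz)$ on each fibre. As $\beta$ is closed, these forms have constant periods.

By Proposition~\ref{prop: ode} and Lemma~\ref{lem: sol}, the family is the pull-back of some $X_\ba$ by a local biholomorphism $\nu\colon\Delta\to B_\ba$. Here $J\neq0$ because the $p_j$ are distinct.

Over $\Delta$, a closed holomorphic eigenform with nontrivial eigenvalue is determined by its restriction to one fibre. So $\alpha_1,\alpha_2,\beta$ correspond to global forms on $X_\ba$. By Proposition~\ref{prop: Xa} these satisfy \eqref{eq: lag} with a holomorphic form $\omega_\ba$ on $B_\ba$. Thus $\nu^*\omega_\ba=\omega$. Writing $B=\bc/\Lambda$, we see that $\nu$ extends to a universal covering $\bc\to B_\ba$. The lattice $\Lambda$ acts on $B_\ba$ by translations, and these preserve the function $j$.

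{\bf Step 4.} \emph{The global form.} Let $t$ be a nontrivial translation of $B_\ba$ preserving $j$. Since $\bc(\mu)/\bc(j)$ is Galois, $t$ induces an element $\bar t$ of the Galois group. So $t$ commutes with $s\mapsto-s$ and has order $2$. The involution $\bar t$ permutes the roots of $R_4$ without fixed points, and likewise those of $\delta$. Hence $R_4/\delta$ is $\bar t$-invariant, and its differential is either zero or has odd order at the fixed points of $\bar t$. But
\[
d(R_4/\delta)=\frac{m_3^2}{3\delta^2}\,d\mu.
\]
So such a translation can exist only if $a=b=0$.

Consequently $\nu$ induces an \'etale map $B\to B_\ba$ if $(a,b)\neq(0,0)$, and an \'etale map $B\to B_0$ otherwise. The generic fibre of $S$, together with $\sigma$, is thus a form over $\bc(B)$ of the curve \eqref{eq: Xa}, respectively of $w^6=x^3+Px+Q$.

An automorphism of the geometric generic fibre commuting with $\sigma$ fixes $o$, so it acts on $E$ by $\pm1$. The sign $-1$ preserves the branch points only if $m_3=n_5=0$. So the group of such automorphisms consists of the cube roots of unity acting on $z$, respectively of the sixth roots of unity acting on $w$. By Kummer theory, $S$ is given by the equations of Definition~\ref{def: exc} for some $\varphi$. Step~1 and Proposition~\ref{prop: crit} show that $\varphi$ satisfies the required conditions.
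\end{proof}

\begin{rmk}
The surfaces $X_\ba$ have $p_g=5$, $q=4$ and $K^2=16$, and they satisfy the relation \eqref{eq: lag}. The same is true of Schoen's surfaces \cite{Sch07}. The fibres in type $16$ form the Shimura--Teichm\"uller family of genus $4$ studied in \cite{Mol11}.
\end{rmk}

\section{Examples}\label{sec: ex}

\begin{ex}[$\au(S)\cong D_8$]\label{ex: D8}
Let $C$ be the curve $y^2=x^8+\lambda x^4+1$ with $\lambda\neq\pm2$, and let $G=\{(x,y)\mapsto(\pm x,\pm y)\}$. The involution $h=(-x,-y)$ acts freely. Let $D\to B$ be a $G$-cover of an elliptic curve with $2r$ branch points, all with stabilizer $\gen h$. Then $S=(C\times D)/G$ has $q=1$ and $p_g=r$.

The space $H^2(S)$ is spanned by the two fibre classes and by $(H^1(C)\otimes H^1(D))^G$. The trivial character of $G$ does not occur in $H^1(C)$. The character with kernel $\gen h$ does not occur in $H^1(D)$, since $D/h$ is elliptic. So only the $h$-anti-invariant part of $H^1(C)$ contributes, and this part is spanned by $x\,dx/y$ and its conjugate. The automorphisms
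\[
\rho(x,y)=(ix,-y),\qquad\iota(x,y)=(1/x,-y/x^4)
\]
commute with $G$, fix $x\,dx/y$, and generate a dihedral group of order $8$. This group acts faithfully on $S$ through the first factor, and trivially on $H^*(S,\bq)$.
\end{ex}

\begin{ex}[All sixteen types occur]\label{ex: all}
In each row of Table~\ref{tab}, $G/\gen h$ is abelian with at most two generators. Choose lifts $g_1,g_2\in G$ of generators, and nontrivial elements $h_1,\dots,h_k\in\gen h$, $k\geq1$, with $[g_1,g_2]h_1\cdots h_k=1$. These data define the required cover $D\to B$. We get $\chi(\mo_S)=k/2$ if $g=3$, and $\chi(\mo_S)=k$ if $g=4$ or $5$. Every even $k$ is possible for types $1$--$5$, and every $k$ for type $6$.

Types $9$, $5$, $1$ and $7$ contain Examples~4.2, 4.4, 4.6 and 4.8 of \cite{CL18} respectively. The surfaces isogenous to a product with $p_g=q=1$ were classified in \cite{CP09}.

For type $15$, take $\mathrm{div}(\varphi)=3M$, where $M$ has order $3$ in $\mathrm{Pic}^0(B)$. For type $16$, take $B\to B_0$ of any even degree $2k$, a divisor $M$ of degree $k$ such that $\Sigma-2M$ has order $3$, and $\mathrm{div}(\varphi)=3\Sigma-6M$. Then $p_g(S)=k$. For $k=1$ this is a surface with $p_g=q=1$ and $K^2=8$ that is not covered by the bidisk. Surfaces of this kind with $p_g=q=2$ were constructed in \cite{PRR17}.
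\end{ex}

\begin{ex}[$\au(S)\cong\bz/2\bz$]\label{ex: inv}
In Example~\ref{ex: D8}, replace $C$ by $y^2=p(x^2)$ for a general quartic $p$. Then $(x,y)\mapsto(-x,y)$ is still numerically trivial. These curves have three moduli, so $C$ is not in Table~\ref{tab}. Hence $|\au(S)|=2$ and $K_S^2=8\chi(\mo_S)$.

Next let $C$ be the curve $v^2=p(x)$, where $p$ has degree $2k+1\geq3$ and simple roots. Let $\phi\colon B\to\bp^1$ be a map of degree $d$ from an elliptic curve, unramified over $\infty$ and over the roots of $p$. The double cover $u^2=x-\phi$ of $C\times B$ is branched along the smooth curve $\{x=\phi\}$ and along the $d$ fibres over the poles of $\phi$. It has $d$ singular points, of the form $w^2=t(t-\xi^2)$, hence of type $A_3$. Its minimal resolution $X$ is a minimal surface with
\[
q(X)=k+1,\qquad\chi(\mo_X)=kd,\qquad K_X^2=(8k-4)d,
\]
and $X\to B$ has genus $2k$.

For the involution $\sigma\colon(u,v)\mapsto(-u,-v)$ we have $H^1(F)^-=H^1(C)$. The fibres of the double cover are irreducible. At the singular points $\sigma$ acts by $\xi\mapsto-\xi$, so it preserves each exceptional curve. Thus $\gen\sigma$ is split.

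Let $B'\to B$ be an \'etale double cover with involution $\varepsilon$, and put $S=(X\times_BB')/\gen{(\sigma,\varepsilon)}$. Then $q(S)=1$, $\sigma\in\au(S)$ by Proposition~\ref{prop: crit}, and
\[
K_S^2=(8-4/k)\chi(\mo_S).
\]
As $K_S^2\neq8\chi(\mo_S)$, Theorem~\ref{main}(ii) gives $\au(S)=\gen\sigma$. Examples with $K_S^2=4\chi(\mo_S)$ were first found by Cai \cite{Cai06}.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{main}]
If $|\au(S)|\geq3$, then $\au(S)$ has a subgroup of order $4$ or of odd prime order. By Theorems~\ref{thm: four} and \ref{thm: three}, either $S$ is isogenous to a product or it is as in Theorem~\ref{thm: three}(ii). Theorems~\ref{thm: isog} and \ref{thm: exc} now give (ii) and the list of groups in (i). The existence statement in (i) is Example~\ref{ex: all}. Part (iii) follows from Proposition~\ref{prop: inv} and Example~\ref{ex: inv}.
\end{proof}

\appendix
\section{Triple covers of elliptic curves with constant periods}\label{sec: app}

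Consider a family of smooth curves of genus $4$ over a disk with coordinate $t$, given by
\begin{equation}\label{eq: fam}
y^2=x^3+Px+Q,\qquad z^3=\ell y-mx-n,\qquad4P^3+27Q^2=-6912,
\end{equation}
where $P,Q,\ell,m,n$ are holomorphic functions of $t$. Put $\beta=dx/(yz)$. The two nontrivial eigenspaces of $z\mapsto\zeta z$ on holomorphic forms are $\gen\beta$ and $\gen{\beta/z,x\beta/z}$. A dot denotes $d/dt$.

\begin{prop}\label{prop: ode}
{\rm(i)} Suppose that the family is not isotrivial and that $\beta$ has constant periods. Then, near a general point, $\ell\neq0$ and the coordinate $t$ can be chosen so that
\begin{equation}\label{eq: ode}
\dot P=-3Q,\qquad\dot Q=\tfrac23P^2,\qquad\dot m=-\tfrac32n,\qquad\dot n=\tfrac56Pm,\qquad\ell\dot\ell=\tfrac13m^2.
\end{equation}

{\rm(ii)} Conversely, suppose that \eqref{eq: ode} holds and $\ell\neq0$. Then $\beta$ has constant periods. So does $(u+vx)\beta/z$ whenever $\dot u=\frac12Pv$ and $\dot v=-\frac12u$.
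\end{prop}
\begin{proof}
(i) Integrate $\beta$ along the fibres, starting from a section of ramification points. The differential of the resulting multivalued function is a closed holomorphic eigenform $\tilde\beta$ on the total space, which extends $\beta$. Let $\partial$ be the meromorphic vector field with $\partial t=1$ and $\tilde\beta(\partial)=0$. It is invariant under $z\mapsto\zeta z$, and its flow preserves $\beta$.

The divisor of $\beta$ is the sum of the three ramification points and the pull-back of the origin $o$ of the elliptic curve. Near a section of ramification points, $\tilde\beta=d(w^k)$ for a suitable fibre coordinate $w$, so $\partial$ is regular there. If $\ell$ vanished identically, then $o$ would be a branch point, $\partial$ would be regular everywhere, and the family would be isotrivial. So $\ell\neq0$, and $\partial$ descends to the family of elliptic curves with at most a simple pole along $o$. Hence $\partial x$ has a pole of order at most $4$ at $o$:
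\[
\partial x=-(k_2x^2+k_1x+k_0+\kappa y).
\]

We have $2y\,\partial y=(3x^2+P)\partial x+\dot Px+\dot Q$, and $\partial y$ is regular away from $o$. So $x^3+Px+Q$ divides $(k_2x^2+k_1x+k_0)(3x^2+P)-\dot Px-\dot Q$. This means
\[
k_0=\tfrac23Pk_2,\qquad\dot P=-3Qk_2-2Pk_1,\qquad\dot Q=\tfrac23P^2k_2-3Qk_1.
\]
The logarithmic derivative of $4P^3+27Q^2$ is then $-6k_1$, so $k_1=0$. The invariance of $\beta$ says that $\partial z/z=d(\partial x)/dx-\partial y/y$. Altogether,
\begin{equation}\label{eq: field}
\partial x=-k_2\big(x^2+\tfrac23P\big)-\kappa y,\qquad\partial y=-\tfrac32k_2xy-\tfrac\kappa2(3x^2+P),\qquad\partial z=-\tfrac12k_2xz.
\end{equation}

Apply $\partial$ to $z^3=\ell y-mx-n$ and compare the coefficients of $x^2,y,x,1$. We find
\[
3\kappa\ell=-k_2m,\qquad\dot\ell=-\kappa m,\qquad\dot m=-\tfrac32k_2n,\qquad\dot n=\tfrac56k_2Pm.
\]
If $k_2$ vanished identically, all the coefficients in \eqref{eq: fam} would be constant. So we may change $t$ to make $k_2=1$, and we obtain \eqref{eq: ode}.

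(ii) Define $\partial$ by $\partial t=1$ and \eqref{eq: field}, with $k_2=1$ and $\kappa=-m/(3\ell)$. The same computation shows that $\partial$ is tangent to \eqref{eq: fam} and that its flow preserves $\beta$. On a fibre we have $dz=\frac\ell2(x^2+\frac13P+2\kappa y)\beta/z$. So the Lie derivative of $(u+vx)\beta/z$ along $\partial$, restricted to a fibre, is
\[
\Big(\dot u-\tfrac12Pv+\big(\dot v+\tfrac12u\big)x\Big)\frac\beta z-\frac v\ell\,dz,
\]
which is exact under the stated conditions. Now transport cycles avoiding the poles of $\partial$ by its flow.
\end{proof}

\begin{lem}\label{lem: sol}
We use the polynomials \eqref{eq: poly}.
\begin{enumerate}
\item[(i)] Near a general point, the solutions of \eqref{eq: ode} with $4P^3+27Q^2=-6912$ are
\[
P=\frac{P_4}{\delta},\quad Q=\frac{Q_6}{\delta^{3/2}},\quad m=\frac{m_3}{\delta^{3/4}},\quad n=\frac{n_5}{\delta^{5/4}},\quad\ell^2=\frac{R_4}\delta,\qquad\text{where }\dot\mu=2\delta^{1/2}
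\]
and $\ba\in\bc^3$. The corresponding family \eqref{eq: fam} is locally isomorphic to \eqref{eq: Xa}.
\item[(ii)] The cubic $R_4(x^3+P_4x+Q_6)-(m_3x+n_5)^2$ in $x$ has discriminant $256\,JR_4\delta^6$.
\item[(iii)] If $J\neq0$, the following basis of $H^0(\Omega^1_F)^-$ on the curves \eqref{eq: Xa} has constant periods:
\[
\frac{\delta\,dx}{yz},\qquad\frac{\delta\,(3\mu^2+x)\,dx}{yz^2},\qquad\frac{\delta\,(4-\mu^3+\mu x)\,dx}{yz^2}.
\]
In particular the monodromy of $X_\ba$ on $H^1(F)^-$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\partial_wp=2\delta p'-\frac w2\delta'p$, where the prime is $d/d\mu$. If $\dot\mu=2\delta^{1/2}$, the derivative of $p\,\delta^{-w/4}$ with respect to $t$ is $(\partial_wp)\,\delta^{-(w+2)/4}$. Expanding, one finds
\[
\partial_4P_4=-3Q_6,\quad\partial_6Q_6=\tfrac23P_4^2,\quad\partial_3m_3=-\tfrac32n_5,\quad\partial_5n_5=\tfrac56P_4m_3,\quad\partial_4R_4=\tfrac23m_3^2.
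\]
So the functions in (i) are solutions. There are no others. Indeed, $(P_4/\delta,Q_6/\delta^{3/2})$ runs through a dense open subset of $B_0$; for given $P$ the solutions $(m,n)$ form a vector space of dimension $2$; and $\ell^2$ is then determined up to an additive constant. Substituting $x\delta^{-1/2}$, $y\delta^{-3/4}$, $z\delta^{-3/4}$ for $x,y,z$ turns \eqref{eq: fam} into \eqref{eq: Xa}, with $s=\ell\delta^{1/2}$.

It suffices to prove (ii) for general $\ba$. Let $x_1,x_2,x_3$ be the abscissae of the branch points in \eqref{eq: fam}, so that $\sum x_j=m^2/\ell^2$. The vector field \eqref{eq: field} is tangent to $z=0$, hence
\[
\dot x_j=-x_j^2-\tfrac23P+\frac{m(mx_j+n)}{3\ell^2}.
\]
So $\prod_{j<k}(x_j-x_k)^2$ has logarithmic derivative $-2m^2/\ell^2$, the same as $\ell^{-6}$. After the substitution above, this says that the discriminant in (ii) is a constant multiple of $R_4\delta^6$. At $\mu=0$ the cubic is $-(b^2+c)x^3-4a^2x^2-16abx+16c$, whose discriminant is $-256(b^2+c)J$. This determines the constant.

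Finally, the pairs $(u,v)=(3\mu^2,1)$ and $(4-\mu^3,\mu)$ satisfy $\partial_3u=\frac12P_4v$ and $\partial_1v=-\frac12u$. Proposition~\ref{prop: ode}(ii), applied to $u\delta^{-3/4}$ and $v\delta^{-1/4}$, shows that the forms in (iii) have constant periods. They are defined over $\bc(B_\ba)$, and together with their conjugates they span $H^1(F)^-$. So the monodromy on this space is trivial.
\end{proof}

\end{document}
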